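# The 3-transposition groups of shape (2A,3A) and the rigidity of the Fischer vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the construction of Lam and Yamauchi. Whenever it produces the Fischer group $\mathrm{Fi}_{23}$, in a vertex operator algebra of any central charge, the Ising vectors involved generate a copy of one fixed full subalgebra of the moonshine vertex operator algebra. We also classify the 3-transposition groups realized by Ising vectors of shape (2A,3A): up to center, they are the transposition subgroups of $\mathrm{Fi}_{23}$ and $O_{10}^-(2)$. The same methods prove the conjecture of Lam and Yamauchi on the algebras $X^{[n]}$.

## 1 Introduction

Let $G$ be a group generated by a normal set $D$ of involutions whose pairwise products have order at most three. Then $(G,D)$ is called a *3-transposition group*. The set $D$, with the non-commuting triples $\{d,e,ded\}$ as lines, is its *Fischer space*. Fischer [Fi] found $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$ and $\mathrm{Fi}_{24}$ while classifying the finite groups of this kind with no solvable normal subgroup. Cuypers and Hall [CH] later removed that restriction.

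Two constructions from vertex operator algebras (VOAs) reach these sporadic groups. Let $V$ be a VOA of OZ-type with a compact real form. Let $a,b$ be Ising vectors generating a 3A-algebra, and let $u$ be its characteristic $c=4/5$ Virasoro vector. Höhn, Lam and Yamauchi [HLY] showed that the 3A-subalgebras with characteristic vector $u$ form a Fischer space $\Pi_u$. Lam and Yamauchi [LY] showed the same for
$$I_{a,b}=\{x \text{ an Ising vector}\mid (a|x)=(b|x)=2^{-5}\}.$$
In the moonshine VOA $V^\natural$ these are the spaces of $\mathrm{Fi}_{24}$ and $\mathrm{Fi}_{23}$. The three Fischer groups then act on commutant subalgebras $V\!F^\natural_{24}$, $V\!F^\natural_{23}$ and $V\!F^\natural_{22}$.

One aim of [LY] is to exhibit VOAs as canonical objects for these groups. Since both constructions make sense in every $V$, two questions arise. Which other groups can occur? When a Fischer group occurs, must it come from $V^\natural$?

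Our main result answers the second question for $\mathrm{Fi}_{23}$ and $\mathrm{Fi}_{24}$. Let $W^\natural$ be the sum of the $\langle u\rangle$-submodules of $V^\natural$ of highest weights $0$, $3$ and $2/3$. This is a full subVOA containing the three Fischer VOAs. In Theorem 6.4 we prove the following.

> *Suppose that $I_{a,b}$ contains the Fischer space of $\mathrm{Fi}_{23}$, or just its subspace of type $P\Omega_8^+(3){:}S_3$. Then $I_{a,b}$ is the space of $\mathrm{Fi}_{23}$ and $\langle a,b,I_{a,b}\rangle\cong W^\natural$. Either this subalgebra is its own double commutant, or $V^\natural$ is a tensor factor of $V$.*

The uniqueness theorems for $V^\natural$, including the recent proof of the Frenkel–Lepowsky–Meurman conjecture [U], start from a holomorphic VOA of central charge 24. Here nothing is assumed about the central charge or the modules of $V$.

For the first question we drop $a$ and $b$, and consider any connected set of Ising vectors, closed under its Miyamoto involutions, in which the pair types are 2A and 3A and both occur. Theorem 4.5 shows that the possible Fischer spaces are exactly the subspaces of $\mathrm{Fi}_{23}$ and $O_{10}^-(2)$ of this kind, and that all of them occur in $V^\natural$. Consequently a component of $I_{a,b}$ with more than 3510 points already forces $W^\natural$. Also, a group with no solvable normal subgroup occurs in some $\Pi_u$ if and only if it occurs in $\mathrm{Fi}_{24}$ (Theorem 4.7). Finally, Theorem 6.1 proves Conjecture A.14 of [LY].

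For $\sigma$-involutions, the classification is due to Matsuo [Ma] and the uniqueness of the VOA to Jiang, Lam and Yamauchi [JLY]. From the latter we take the idea of using Miyamoto involutions to control zero-modes on a spanning set. For Majorana representations, the bound $n\le12$ for symmetric groups goes back to Franchi, Ivanov and Mainardis [FIM]. Gevorgyan studied the groups on Fischer's list in [Ge] and later work, and we claim no novelty for that part of Theorem 4.5. Gu and Zheng [GZ] proved that the lattice model of $X^{[n]}$ is generated in weight two, and obtained a uniqueness result under an assumption on braiding matrices.

Our method is to factor the 3-state Potts model out of $V$. This leaves fields of weight $4/3$, of the kind introduced by Zamolodchikov and Fateev [ZF]. Their leading products form a transposition algebra in the sense of Conway, Parker and Norton (see [No, Hö]). We show that a single condition in degree $7/3$ makes this algebra determine the VOA. For $V^\natural$ the condition reduces to the identity $306936=\binom{784}{2}$.

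We do not classify the systems in which every pair is of type 3A. We also do not decide whether $O_{10}^-(2)$ occurs inside some $I_{a,b}$, or whether $\mathrm{Fi}_{22}$ alone determines its VOA.

The article is organized as follows. Section 2 collects known facts. Section 3 attaches roots to the Ising vectors around $u$. Section 4 classifies the groups. Section 5 proves the rigidity criterion, and Section 6 applies it.

**Notation and terminology.** Every VOA has $V_0=\mathbb C\mathbf 1$, $V_1=0$ and a compact real form, with conjugation $x\mapsto\bar x$. Ising vectors are taken in the real form. We write $(x|y)$ for the invariant bilinear form and put
$$(x,y)=(x|\bar y),\qquad [x,y]=2^{10}(x|y).$$
The Griess product is $x\cdot y=x_{(1)}y$, the zero-mode of $x$ is $o(x)$, and $\langle X\rangle$ is the subalgebra generated by $X$. The Miyamoto involutions [Mi] of an Ising vector $e$ are $\tau_e$ and $\sigma_e$. We put $c_k=1-6/(k+2)(k+3)$. Fischer spaces are named after their groups as in [HS]. Thus $O_{10}^-(2)$ is the group called $O_{10}^-(2){:}2$ in [ATLAS], and $\Omega_m^\pm(3)$ is generated by one class of reflections.

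## 2 The dihedral subalgebras and Fischer spaces

### 2.1 Pairs of Ising vectors

By Sakuma's theorem [S], two distinct Ising vectors $e,f$ have one of the following types.

| type | 2A | 3A | 4A | 5A | 6A | 4B | 3C | 2B |
|---|---|---|---|---|---|---|---|---|
| $[e,f]$ | 32 | 13 | 8 | 6 | 5 | 4 | 4 | 0 |

Also $[e,e]=256$. The following facts are in [LYY] and [LY, Sections 2–4].

**(D1)** For a 2A pair, $x\circ y=x+y-4x\cdot y=\sigma_xy$ is an Ising vector and $\tau_{x\circ y}=\tau_x\tau_y$. Let $x,y,z,w$ be pairwise of type 2A, none being the $\circ$-product of two others. Then $x\circ y$ is orthogonal to $z$ and to $z\circ w$, and forms a 2A pair with $x\circ z$. The statements not involving $w$ need only $x,y,z$.

**(D2)** For a 3A pair, $\tau_xy=\tau_yx$ and
$$x\cdot y=-\tfrac{135}{1024}u_{x,y}+\tfrac1{16}(2x+2y+\tau_xy),$$
where $u_{x,y}$ is the characteristic $c=4/5$ vector and $(x|u_{x,y})=1/16$. If $z\in I_{x,y}$, then $\langle x,y,z\rangle$ is of type 6A, $[z\circ x,y]=5$, $(z|u_{x,y})=0$ and $u_{z\circ x,z\circ y}=u_{x,y}$.

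**(D3)** One has $\tau_ef\in\langle e,f\rangle$, and $\tau_ef=f$ exactly in types 2A and 2B. If $\langle e,f\rangle$ properly contains a 2B-algebra, its type is 4A. If it properly contains a 2A-algebra, its type is 4B or 6A. In type 6A the order of $\tau_e\tau_f$ divides 6. In type 4B, $e$ and $f\circ\tau_ef$ form a 2A pair.

**(D4)** Let $x,y\in I_{a,b}$ be a 3A pair. The nine vectors $e\circ z$, with $e\in\{a,b,\tau_ab\}$ and $z\in\{x,y,\tau_xy\}$, are pairwise of type 3A and form an affine plane. Parallel lines have the same characteristic vector. The four vectors $u^1=u_{a,b},u^2,u^3,u^4$ so obtained satisfy $\sum u^i=\frac{32}{45}\sum e\circ z$.

### 2.2 Fischer systems

The *diagram* of a Fischer space joins the non-commuting points. The space is *connected* if its diagram is connected, and of *Moufang type* if its diagram is complete. Two intersecting lines generate either the six-point space of $S_4$ or an affine plane of order three.

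**Definition 2.1.** A *Fischer system* is a set $I$ of Ising vectors such that $\tau_xI=I$ for all $x\in I$, and any two members form a 2A or 3A pair.

A Fischer system is a uniformly discrete subset of a sphere in $V_2$, so it is finite. It is a Fischer space whose lines are the 3A-triples. By [LY, Theorem 3.5], $I_{a,b}$ is a Fischer system.

### 2.3 Extensions

A simple conformal extension of a tensor product of VOAs $L(c_k,0)$ is strongly rational [HKL]. We also use the following theorem.

**Theorem 2.2** ([Lin, CKM]). *Let a simple VOA be a conformal extension of $B\otimes B'$, where $B$ and $B'$ are strongly rational and are each other's commutants. Then it has the form $\bigoplus_iB_i\otimes B_i'$. The $B_i$, and likewise the $B_i'$, are the distinct simple objects of a fusion subcategory, and $B_i\mapsto B_i'$ preserves fusion rules.*

## 3 Roots

### 3.1 The 3A-algebra

We recall some facts from [SY, HLY]. The 3A-algebra contains $P=P_0=L(\frac45,0)\oplus L(\frac45,3)$, and its conformal vector is $u+v$ with $v$ of central charge $6/7$. The VOA $P$ has six irreducible modules. Three of them form a group $\mathbb Z_3$ of simple currents: $P_0$ and the mutually dual modules $P_{\pm1}\cong L(\frac45,\frac23)$. The others have top weights $\frac25,\frac1{15},\frac1{15}$. The involution $\tau_a$ normalizes $P$ and exchanges $P_1$ with $P_{-1}$.

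The 3A-algebra is rational. Its irreducible modules which contain some $P_j$ have the form $\bigoplus_jP_j\otimes K_j$. The highest weights of $K_j$ for $\langle v\rangle$, each occurring once, are as follows.

| module | $K_0$ | $K_{\pm1}$ |
|---|---|---|
| $U(0)$ | $0,\ 5$ | $4/3$ |
| $U(1/7)$ | $1/7,\ 22/7$ | $10/21$ |
| $U(5/7)$ | $5/7,\ 12/7$ | $1/21$ |

Fix $u=u_{a,b}$ in $V$. All members of $\Pi_u$ contain the same copy of $P$ [HLY, Section 2]. The sum of the $P$-submodules of $V$ isomorphic to some $P_j$ is a subVOA
$$V'=\bigoplus_{j\in\mathbb Z_3}P_j\otimes C_j .$$
We grade $C=\bigoplus C_j$ by the *degree* $L(0)-o(u)$, and write $C[d]$ for its graded pieces. Degrees lie in $\mathbb Z$ on $C_0$ and in $\frac13+\mathbb Z$ on $C_{\pm1}$. Since $V_1=0$, we have $C[\frac13]=C[1]=0$.

Let $\phi_j$ be a unit top vector of $P_j$, with $\phi_0=\mathbf 1$. We identify $T^\pm=C_{\pm1}[\frac43]$ with $\phi_{\pm1}\otimes T^\pm\subset V_2$. Then $T^-=\overline{T^+}$.

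Let $E_u$ be the set of Ising vectors in the members of $\Pi_u$. For $e\in E_u$, the member containing $e$ is $A_e=\langle P,e\rangle$. Call its $c=6/7$ vector $v_e$. In the Griess algebra of $A_e$ one has
$$e=\tfrac1{32}(5u+14v_e+3r_e+3\bar r_e)\tag{3.1}$$
for a unique $r_e\in T^+$, which we call the *root* of $e$. The identities $(e|e)=\frac14$ and $e\cdot e=2e$, with the invariance of the form, give
$$(r_e,r_e)=9,\qquad r_e\cdot r_e=\tfrac{20}3\bar r_e,\qquad r_e\cdot\bar r_e=15u+28v_e.\tag{3.2}$$
The roots of the three Ising vectors of $A_e$ are $\zeta r_e$, where $\zeta$ runs over the group $\mu_3$ of cube roots of unity.

**Lemma 3.1.** *For $e\in E_u$ and $x\in T^+$,*
$$v_e\cdot x=\tfrac1{21}x+\tfrac17(x,r_e)r_e,\qquad r_e\cdot x=\tfrac23\bigl(\tau_ex+(x,r_e)\bar r_e\bigr).$$

**Proof:** Both formulas hold for $x=r_e$, so let $(x,r_e)=0$. Then $x$ is orthogonal to $A_e$. Since $V_1=0$, all lowering operators of $A_e$ kill $x$. By the table, $x$ lies in the top level of a sum of copies of $U(5/7)$. Hence $v_e\cdot x=x/21$.

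By (3.1), the $T^-$-component of $e\cdot(x-\tau_ex)$ is $\frac3{32}r_e\cdot x-\frac18\tau_ex$. It also equals $-\frac1{16}\tau_ex$, because $x-\tau_ex$ is a $\frac1{16}$-eigenvector of $e$. ∎

**Lemma 3.2.** *Let $e,f\in E_u$ with $A_e\ne A_f$, and put $t=(r_e,r_f)$. Either $t=0$ and $e,f$ form a 3A pair, or $t\in\mu_3$. In the latter case the pair has type 2A if $t=1$, and type 6A otherwise.*

**Proof:** Lemma 3.1 and (3.2) give $(v_e|v_f)=(3+|t|^2)/196$. Hence
$$[e,f]=13+|t|^2+18\operatorname{Re}t .$$
As $f$ runs over the Ising vectors of $A_f$, these values have mean $13+|t|^2$. By Sakuma's table, either $t=0$ or one of them is 32.

If $[e,f]=32$, then $\tau_e$ sends $r_e,r_f$ to $\bar r_e,\bar r_f$, so $t$ is real. Then $t^2+18t=19$ and $|t|\le9$ give $t=1$. ∎

This recovers the Fischer space $\Pi_u$ of [HLY]: two distinct members are adjacent exactly when their roots are orthogonal.

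### 3.2 Split systems

A *split system* is a Fischer system $R\subset E_u$ which meets each member of $\Pi_u$ at most once. For $e,f\in R$, the inner product $(r_e,r_f)$ is $9$, $1$ or $0$ according as $e,f$ are equal, commuting or adjacent. Moreover
$$r_e\cdot r_f=\tfrac23\bigl(\bar r_{\tau_ef}+(r_f,r_e)\bar r_e\bigr).\tag{3.3}$$
Let $T_R^+$ be the span of the roots of $R$, and $T_R^-$ its conjugate. These spaces, their forms, the products (3.3) and the action of the $\tau_e$ on them depend only on the Fischer space $R$.

If $I$ is a subspace of $I_{a,b}$, then $a\circ I=\sigma_aI$ is isomorphic to $I$, and
$$R=\{a\}\cup(a\circ I)\ \text{ is a split system with }\ \langle P,R\rangle=\langle a,b,I\rangle.\tag{3.4}$$
Indeed, $a\circ x\in E_u$ by (D2). For a 3A pair $x,y\in I$, the vector $u_{a\circ x,a\circ y}=u_{x,y}$ is orthogonal to $a$, so it differs from $u$.

**Lemma 3.3.** *Let $\Pi$ be a subspace of $\Pi_u$ with connected commuting graph, and let $G$ be the group its transpositions induce on it. Suppose that $G'$ is simple, of index at most two, with Schur multiplier of order prime to three. Then some split system maps isomorphically onto $\Pi$.*

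**Proof:** Let $E\subset E_u$ be the preimage of $\Pi$. Let $\tilde G$ be the group induced on $E$ by its Miyamoto involutions, and $K$ the kernel of $\tilde G\to G$. Each generator exchanges $T^+$ and $T^-$. By Lemma 3.1, the three involutions from one member of $\Pi$ differ by the scalars $\mu_3$.

An element of $K$ preserving $T^+$ multiplies each root by a scalar. Roots over commuting points are not orthogonal, so this scalar is constant. Thus these elements form $\mu_3$.

If some $g\in K$ exchanges $T^\pm$, then $g$ fixes exactly one vector over each point. In that case let $R$ be its fixed set.

Otherwise the stabilizer of $T^+$ in $\tilde G$ is a central extension of $G'$ by $\mu_3$, so it is $\mu_3\times S$ with $S\cong G'$. For $e\in E$, the group $H=S\langle\tau_e\rangle$ is a complement to $K$. In that case let $R=\{f\in E\mid\tau_f\in H\}$.

In both cases $R$ has one vector over each point and is invariant under its own involutions. If $e,f\in R$ lie over commuting points, this forces $\tau_ef=f$. So they form a 2A pair by Lemma 3.2 and (D3). ∎

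## 4 Classification of the groups

### 4.1 Forbidden configurations

In this subsection $I$ is a connected Fischer system.

**Lemma 4.1.** *For distinct $x,y,z\in I$, the number $[x\cdot y,z]$ is $16$, $10$ or $11/2$ according as the three points span zero, one or two edges. It is $103/32$ if they generate an affine plane contained in some $I_{a,b}$.*

**Proof:** The expression is symmetric in $x,y,z$. Suppose that $x,y$ commute, so that
$$4[x\cdot y,z]=[x,z]+[y,z]-[x\circ y,z].$$
If $z$ is adjacent to exactly one of $x,y$, then $[x\circ y,z]=5$ by (D2).

If $z$ is adjacent to both, the three points generate $S_4$. Then $\tau_{x\circ y}\tau_z$ has order four on that plane, and $z,\tau_{x\circ y}z$ form a 2A pair. By (D3), $x\circ y$ and $z$ have type 4B, so $[x\circ y,z]=4$.

Since $x$ has a neighbor, these two cases show that $x\circ y\notin I$. So $[x\circ y,z]=0$ in the remaining case, by (D1).

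For the last claim put $\xi=\tau_a\tau_b$, $e_i=\xi^i(a\circ x)$, $f_j=\xi^j(a\circ y)$ and $g_k=\xi^k(a\circ z)$. By (D2) and (D4),
$$[e_i\cdot f_j,g_k]=-135\,(u_{e_i,f_j}|g_k)+\tfrac{65}{16}.$$
The vector $u_{e_i,f_j}$ is fixed by $\xi$, so this number does not depend on $k$. By symmetry it does not depend on $i$ or $j$ either.

Thus the vectors $u^2,u^3,u^4$ of (D4) have the same inner product $\mu$ with $g_0$. The linear relation in (D4) gives $\frac1{16}+3\mu=\frac{13}{160}$, so $\mu=\frac1{160}$. Hence $[e_0\cdot f_0,g_0]=\frac{103}{32}$. Applying $\sigma_a$ gives the claim. ∎

**Lemma 4.2.** *$I$ has no two disjoint commuting connected subspaces $I_1,I_2$ whose diagrams have valencies $8$ and $k>8$.*

**Proof:** Suppose that it does, and fix $x\in I_1$. Write $y'$ for the component of $y$ in the $\frac12$-eigenspace of $x$. The eigenspace decomposition gives
$$\tfrac12[y',z']=[x\cdot y,z]-\tfrac1{128}[x,y][x,z]-\tfrac1{32}\bigl([y,z]-[y,\tau_xz]\bigr).$$
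Since $I_1$ commutes with a line of $I_2$, Lemma 4.1 applies to its affine planes.

Take a real space with a basis $\{\mathbf y\}$ indexed by $I_1\cup I_2$. Give it the form $\beta$ with matrix $12(8-\Delta)+16J$, where $\Delta$ is the adjacency matrix and $J$ is the all-one matrix. For $y\ne x$ commuting with $x$, and for $s$ adjacent to $x$, consider the assignment
$$\mathbf y\longmapsto y',\qquad \mathbf s+\tau_x\mathbf s+\tfrac14\mathbf x\longmapsto\tfrac83s' .$$
It carries $\beta$ to $[\ ,\ ]$. Indeed, both forms take the following values.

- On two vectors of the first kind: $112,16,4$, for equal, commuting and adjacent points.
- On one vector of each kind: $36,12$, for commuting and adjacent points.
- On two vectors of the second kind: $243,51,27$, according as the two lines coincide, generate $S_4$, or generate an affine plane.

So $\beta$ is positive semidefinite on the span of these vectors. Exactly four lines of $I_1$ pass through $x$, so this span contains the mean $m_i$ of the basis vectors of each $I_i$. But $\beta(m_1-m_2,m_1-m_2)=12(8-k)/|I_2|<0$. ∎

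The diagrams $2^{\bullet h}S_4$ and $4^{\bullet h}SU_3(2)'$ are complete multipartite. Their parts are the points of a line and of an affine plane, respectively.

**Lemma 4.3.** *Suppose that $I$ has one of these diagrams, with parts of size $q$. Then $q\le16$. If there are nine parts, then $q<16$.*

**Proof:** Assume $q>2$. For a pair $p=\{x,x'\}$ in a part $X$, put $e_p=x\circ x'$ and $\tau_p=\tau_x\tau_{x'}$. The involution $\tau_p$ preserves every other part $Y$ and has no fixed point on it.

The $\tau_p$ with $p\subset X$ generate an elementary abelian group $Q_X$, which is transitive on $Y$. Indeed, to move $y$ to $y'$, take $z$ in the third part on the line $XY$ and use $p=\{\tau_yz,\tau_{y'}z\}$. So $Q_X$ induces a regular group on $Y$.

Call $p\subset X$ and $p'\subset Y$ *matched* if $\tau_p$ exchanges the points of $p'$. This means that the four points lie in a plane of type $S_4$, so the relation is symmetric. By regularity it is a disjoint union of complete bipartite graphs, each between a 1-factor of $X$ and a 1-factor of $Y$. Call two such 1-factors *partners*.

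If $p,p'$ are matched, then $[e_p,e_{p'}]=32$ by the 4B case of (D3). If not, then $\tau_pe_{p'}$ is orthogonal to $e_{p'}$ by (D1). So the type is 4A and $[e_p,e_{p'}]=8$.

For any 1-factor $\delta$ of a part $X$, put
$$s(\delta)=\sum_{p\in\delta}e_p-\frac1{q-1}\sum_{p\subset X}e_p .$$
Let $\delta'$ be a 1-factor of another part, and let $\nu$ be the number of matched couples in $\delta\times\delta'$. Using (D1) we obtain
$$[s(\delta),s(\delta)]=\frac{96q(q-2)}{q-1},\qquad [s(\delta),s(\delta')]=24\Bigl(\nu-\frac{q^2}{4(q-1)}\Bigr).$$
For partners $\nu=q^2/4$, and the Cauchy–Schwarz inequality gives $q\le16$. When $q=16$, the 1-factors are partners if and only if $s(\delta)=s(\delta')$.

Now let there be nine parts and $q=16$. The groups $Q_Y$ normalize each other, so they generate a 2-group. Choose a central involution of its image in $\mathrm{Sym}(X)$. It commutes with the regular abelian group induced by each $Q_Y$, $Y\neq X$, and so belongs to that group. Hence its 1-factor $\delta$ has a partner $\delta_Y$ in every other part. All the $s(\delta_Y)$ equal $s(\delta)$, so these nine 1-factors are pairwise partners.

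Let $t$ be the involution of $I$ whose cycles are the pairs in these 1-factors. For each cycle $p$, the map $\tau_p$ acts as $t$ on all parts not containing $p$. Take three cycles $p,p',p''$ forming a plane of type $S_4$. Then $\tau_p\tau_{p'}=\tau_{p''}$. On a fourth part this says $t^2=t$, a contradiction. ∎

### 4.2 The list

The diagram does not always determine a Fischer space, so we need one more lemma.

**Lemma 4.4.** *For $m=3,4$ there is only one Fischer space of type $4^{\bullet1}SU_m(2)'$.*

**Proof:** Such a space maps onto the space of $SU_m(2)'$, with fibers of four commuting points. The base is the class of reflections of the complex reflection group $H=G(3,3,3)$ or $H=G_{33}$. This group has a presentation by reflections in which the remaining relations prescribe orders of products of two reflections [ST]. These orders are the same upstairs, so any lifts of the generators define an action of $H$ and a section.

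With this section as origin, each fiber is a Klein four-group. A product of two transpositions from one fiber acts on every fiber by a translation. The symmetry $\tau_xy=\tau_yx$ then shows that the action of $H$ determines all lines.

This action is determined by the action of a point stabilizer on its fiber. The reflections in the stabilizer act trivially there and generate a normal subgroup of index three. So we have a homomorphism $\mathbb Z_3\to GL_2(2)$, and the two non-trivial ones are conjugate.

If it were trivial, three suitable points would generate an affine plane which is the graph of a non-zero function on $\mathbb F_3^2$, with values in $\mathbb F_2^2$ and sum zero on each line. No such function exists. ∎

**Theorem 4.5.** *For a finite connected Fischer space $D$ which is not of Moufang type, the following are equivalent.*

1. *$D$ is isomorphic to a Fischer system in some VOA.*
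2. *$D$ is isomorphic to a Fischer system in $V^\natural$.*
3. *$D$ is isomorphic to a subspace of $\mathrm{Fi}_{23}$ or of $O_{10}^-(2)$.*

*Apart from $\mathrm{Fi}_{23}$, these spaces have at most 3510 points.*

**Proof:** (3)⇒(2). In $V^\natural$, the system $I_{a,b}$ is the space of $\mathrm{Fi}_{23}$ [LY], and $\Pi_u$ is that of $\mathrm{Fi}_{24}$ [HLY]. The latter contains $O_{10}^-(2)$, whose derived group has trivial multiplier [ATLAS]. So Lemma 3.3 applies. The implication (2)⇒(1) is trivial.

(1)⇒(3). The Gram matrix of the system for $[\ ,\ ]$ is $224-19\Delta+32J$. So the largest eigenvalue $\lambda$ of $\Delta$ on vectors with sum zero is at most $224/19<12$. We go through the Cuypers–Hall classification with the spectra of [HS, Sections 4–6]. Type PR1 is the Moufang type.

| type | $\lambda$ | cases with $\lambda<12$ |
|---|---|---|
| PR2(a): $2^{\bullet h}S_m$ | $2^h(m-4)$ | $m=4$; $m=5,h\le3$; $m=6,h\le2$; $m\le9,h=1$; $m\le15,h=0$ |
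| PR2(b): $3^{\bullet h}S_m$ | $3^h(m-3)-1$ | $m=4,h\le2$; $m\le7,h=1$ |
| PR2(c): $3^{\bullet h}W(D_m)$ | $3^h(2m-7)-1$ | $m=4,h\le2$; $m=5,h=1$ |
| PR2(d): $4^{\bullet h}3^{\bullet1}S_m$ | $4^h(3m-10)$ | $m=4,h=1$ |
| PR3, PR4: $2^{\bullet h}O^+_{2m}(2)$, $2^{\bullet h}Sp_{2m}(2)$ | $2^{h+m-1}$ | $h+m\le4$ |
| PR3: $2^{\bullet h}O^-_{2m}(2)$ | $2^{h+m-2}$ | $h+m\le5$ |
| PR5: $3^{\bullet h}\Omega_m^\pm(3)$, $m$ odd | $3^{h+(m-3)/2}-1$ | $m=5,h\le1$; $m=7,h=0$ |
| PR5: $3^{\bullet h}\Omega_m^+(3)$, $m$ even | $3^{h+(m-4)/2}-1$ | $m=6,h\le1$; $m=8,h=0$ |
| PR5: $3^{\bullet h}\Omega_m^-(3)$, $m$ even | $3^{h+(m-2)/2}-1$ | $m=6,h=0$ |
| PR6: $4^{\bullet h}SU_m(2)'$ | $2\cdot4^{h+\lfloor(m-3)/2\rfloor}$ if $m\ge4$ | $m=3$; $m=4,h\le1$; $m\le6,h=0$ |
| PR7: the five exceptional groups | $80$ for $\mathrm{Fi}_{24}$, otherwise $8$ | all but $\mathrm{Fi}_{24}$ |
| PR8–PR11 | at least $14$ | none |
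| PR12: $3^{\bullet2h}4^{\bullet1}SU_3(2)'$ | $9^h-1$ | $h=1$ |

Lemma 4.2 excludes $S_m$ for $m\ge13$, as well as $2^{\bullet1}S_9$ and $3^{\bullet1}S_7$. They contain the commuting pairs
$$(S_6,\ S_7),\qquad(2^{\bullet1}S_4,\ 2^{\bullet1}S_5),\qquad(3^{\bullet1}S_3,\ 3^{\bullet1}S_4),$$
with valencies $(8,10)$, $(8,12)$ and $(8,14)$. Lemma 4.3 gives $h\le3$ for $2^{\bullet h}S_4$, and $h\le1$ for $4^{\bullet h}SU_3(2)'$.

Each remaining symbol denotes a single space in [CH]. For PR2, the base group of the wreath product is determined for these values of $h$. The exotic types of [CH] fall under PR5 and PR6. Those under PR5 have $h\ge1$, and none has $h=1$ with quotient $\Omega_5^\pm(3)$ or $\Omega_6^+(3)$. For PR6 we use Lemma 4.4.

It remains to embed these spaces.

*Types PR2(a), PR3 and PR4.* The transvections of $O_{10}^-(2)$ orthogonal to a totally singular $h$-space form $2^{\bullet h}O^-_{10-2h}(2)$. We have $S_5=O_4^-(2)$, $S_6\subset O_6^-(2)$ and $S_8\subset Sp_6(2)\subset O_8^-(2)$. Also $O_{10}^-(2)$ contains $S_{12}$, $O_8^+(2)$ and $Sp_8(2)$. This covers all cases.

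*Types PR2(b), PR2(c) and PR5.* The space $\Omega_8^+(3)$ contains $\Omega_m^\pm(3)$ for $m\le7$. Its reflections orthogonal to a totally singular 1-space or 2-space form $3^{\bullet1}\Omega_6^+(3)$ or $3^{\bullet2}W(D_4)$. Moreover $\Omega_6^+(3)\supset\Omega_5^\pm(3)$, and $\Omega_5^+(3)=W(E_6)$ contains $S_6$ and $W(D_5)$. So all cases lie in $\Omega_8^+(3)$.

*Types PR2(d) and PR6.* These lie in $SU_6(2)$, since it contains $4^{\bullet1}SU_4(2)$ and $SU_4(2)\supset3^{\bullet1}S_4$.

*Type PR12.* In $P\Omega_8^+(3){:}S_3$, take the normalizer of the parabolic subgroup fixing a totally singular 2-space. It maps onto $S_3$. Its transpositions form three mutually adjacent copies of $3^{\bullet2}W(D_4)$, which is PR12 with $h=1$.

Finally, $\mathrm{Fi}_{23}$ contains $\mathrm{Fi}_{22}$, $SU_6(2)$, $P\Omega_8^+(2){:}S_3$ and $P\Omega_8^+(3){:}S_3\supset\Omega_8^+(3)$ [ATLAS]. The largest space on the list after $\mathrm{Fi}_{23}$ is $\mathrm{Fi}_{22}$, with 3510 points. ∎

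**Corollary 4.6.** *A connected component of $I_{a,b}$ with more than 3510 points is the space of $\mathrm{Fi}_{23}$.*

**Proof:** Only components $I$ of Moufang type remain. For these, the roots of $a\circ I$ are mutually orthogonal, of norm 9, and have inner product 1 with $r_a$. Bessel's inequality gives $|I|\le81$. ∎

**Theorem 4.7.** *Let $(G,D)$ be a finite connected 3-transposition group with no non-trivial solvable normal subgroup. Then $D$ embeds in some $\Pi_u$ if and only if it embeds in the space of $\mathrm{Fi}_{24}$.*

**Proof:** The moonshine VOA gives the "if" part. For the converse we use Fischer's list. The two triality groups lie in $\mathrm{Fi}_{23}$. For the other groups, $G'$ is simple of index at most two and the commuting graph is connected.

If the multiplier of $G'$ has order prime to three, then Lemma 3.3 and Theorem 4.5 give the claim. In particular $SU_7(2)$ does not occur, and so $SU_m(2)$ does not occur for $m\ge7$.

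The remaining groups are $S_6$, $S_7$, $SU_6(2)$, $\Omega_6^-(3)$, $\Omega_7^\pm(3)$, $\mathrm{Fi}_{22}$ and $\mathrm{Fi}_{24}$ [ATLAS]. Their spaces all lie in $\mathrm{Fi}_{24}$. ∎

## 5 Rigidity

### 5.1 Fields of weight 4/3

The sum $\bigoplus P_j$ is the $\mathbb Z_3$-parafermion algebra [DL]. Normalize its fields $\phi_{\pm1}(z)$ to be mutually adjoint. Since the $P_j$ are simple currents, on $V'$ we have
$$Y(\phi_j\otimes x,z)=\phi_j(z)\otimes x(z),\qquad x(z)=\sum_nx_nz^{-n-\deg x}\qquad(x\in C_j).$$
The mode $x_n$ lowers degrees by $n$. For $x\in T^\pm$ its adjoint is $\bar x_{-n}$. Each $\tau_e$, $e\in E_u$, is the tensor product of charge conjugation and an operator on $C$. We also call that operator $\tau_e$. It conjugates $x_n$ to $(\tau_ex)_n$.

For $x,y\in T^\pm$ of equal sign, $x_0y$ is a fixed non-zero multiple of $x\cdot y$. For opposite signs, $x_{4/3}y=(x|y)\mathbf 1$ and $x_{1/3}y=0$, while $x_{-2/3}y$ is the $C_0$-component of $x\cdot y$. In particular $(r_e)_{-2/3}\bar r_e=28v_e$.

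**Lemma 5.1.** *Let $x,y\in T^\pm$. Put $\eta=4/3$ for equal signs and $\eta=8/3$ for opposite signs. For an integer $k\ge1$ and $\epsilon=\eta-k$,*
$$\sum_{l\ge0}(-1)^l\binom{\epsilon}{l}\Bigl(x_{m+\epsilon-l}\,y_{n+l}-(-1)^k\,y_{n+\epsilon-l}\,x_{m+l}\Bigr)=\sum_{j=0}^{k-1}\binom{m+1/3}{k-1-j}\bigl(x_{\eta-4/3-j}\,y\bigr)_{m+n+\epsilon}.\tag{5.1}$$
*This holds on each $C_i$, for all $m,n$ in the cosets of $\mathbb Z$ for which $x_m$ and $y_n$ act there.*

**Proof:** Let $\phi,\phi'$ be the parafermions paired with $x,y$. Then
$$\Phi=(z-w)^{\eta/2}\phi(z)\phi'(w)=(w-z)^{\eta/2}\phi'(w)\phi(z),$$
and $\Phi$ is non-zero at $z=w$ [DL]. Put $F=(z-w)^\eta x(z)y(w)$ and $F'=(w-z)^\eta y(w)x(z)$. Locality in $V$, of order 2 or 4, gives $\Phi\otimes(F-F')=0$.

Up to a fractional monomial, the matrix coefficients of $\Phi$ on $P_i$ are homogeneous Laurent polynomials. The ideal they generate is stable under $\partial_z+\partial_w$. Its zeros therefore lie on $z=w$, where $\Phi\ne0$, so it is the unit ideal. Thus $F=F'$, and the matrix coefficients of $F$ are Laurent polynomials in $z^{1/3}$ and $w^{1/3}$.

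The Taylor coefficients of $\Phi\otimes F$ at $z=w$ are vertex operators of $V'$. Inductively, those of $F$ are fields of vectors of $C$. Evaluation on $\mathbf 1$ identifies the $j$-th of these vectors as $x_{\eta-4/3-j}y$. Now multiply $F$ by $z^{m+1/3}$ and by the difference of the two expansions of $(z-w)^{-k}$, and take the residue in $z$. ∎

Suppose that a product $x_py_q$ maps $C[d]$ to $C[d']$. We call $d-q$ its *middle degree*. The two terms with $l=0$ in (5.1) have middle degrees $i,i'$ with
$$i+i'=d+d'+\epsilon,\tag{5.2}$$
and each later term lowers the middle degree by one more. We may choose $i$ freely in its coset of $\mathbb Z$. We use (5.1) in three ways.

**(A)** For $\epsilon=\frac13$ or $\frac23$ it reorders a product. The right side is then a mode of $x_0y$ or a scalar.

**(B)** For $\epsilon=-\frac23$ it expresses a mode of $x_{-1}y$ by products and a mode of $x_0y$. If $d\le d'$, choosing $d'-1<i\le d'$ makes all middle degrees at most $d'$.

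**(C)** For $\epsilon=-\frac13$ it expresses a mode of $M=x_{-2/3}y$ by products and a scalar. For a positive mode, choosing $d-1\le i<d$ makes all middle degrees less than $d$. So a vector killed by the positive modes of $x$ and $y$ is killed by those of $M$.

**Lemma 5.2.** *Let $R$ be a split system with $\dim T_R^+=n$. The vectors $x_{-1}y$ with $x,y\in T_R^+$ span a space of dimension $\binom{n+1}2$. The same holds for $T_R^-$.*

**Proof:** Apply (5.1) with $\epsilon=\frac23$, $m=\frac13$ and mode index $-1$ to a vector of $T_R^+$. This gives
$$(x_{-1}y,\,z_{-1}t)=\tfrac23\bigl((x,z)(y,t)-(x,t)(y,z)+(x_0y,z_0t)\bigr).$$
The first two terms together are positive definite on $\Lambda^2T_R^+$ and vanish on $S^2T_R^+$. The last vanishes on $\Lambda^2T_R^+$ and has rank $n$ on $S^2T_R^+$, by (3.2) and (3.3). ∎

**Lemma 5.3.** *Let $e\in E_u$ and $r=r_e$. Let $w\in C$ be killed by all positive modes of $r$ and $\bar r$.*

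1. *If $w\in C_0$, then $(v_e)_0w=\frac1{14}(w-\tau_ew)$.*
2. *If $w\in C_1$, then $(v_e)_0w=\frac1{21}w$ and $r_0w=\kappa\,\tau_ew$ for an absolute constant $\kappa$. The same holds on $C_{-1}$ with $\bar r$ in place of $r$.*

**Proof:** It suffices to work in one of the three modules of Section 3.1, with $w$ an eigenvector of $(v_e)_0$. By (C), $w$ is a highest weight vector for $v_e$.

The fields $r(z)$ and $\bar r(z)$ give non-zero Virasoro intertwining operators between each summand of $K_0$ and $K_{\pm1}$. Such an operator has a non-zero coefficient between the highest weight vectors. So $w$ has the smallest weight in its row of the table, namely $0$, $\frac17$ or $\frac1{21}$.

In the first two cases, (3.1) shows that $e$ has weight $0$ or $\frac1{16}$ on $w$. This gives (1). In the last case, $r_0$ and $\tau_e$ map the same line of $U(5/7)$ to the same line. This gives (2). ∎

### 5.2 The criterion

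For a split system $R$, let $C^R$ be the span of the vectors obtained from $\mathbf 1$ by negative modes of $T_R^\pm$.

**Definition 5.4.** $R$ is *quadratic* if $C^R[\frac73]$ is spanned by the vectors $x_{-1}y$ with $x,y\in T_R^\pm$ of equal sign.

**Theorem 5.5.** *Let $R\subset V$ and $\tilde R\subset\tilde V$ be split systems, and suppose that $R$ is quadratic. Then every isomorphism $R\to\tilde R$ of Fischer spaces extends to an isomorphism $\langle P,R\rangle\to\langle P,\tilde R\rangle$.*

**Proof:** Identify $T_R^\pm$ with $T_{\tilde R}^\pm$ as in Section 3.2. Their modes and the $\tau_e$ then act diagonally on $C\oplus\tilde C$, and (5.1) holds there. Below, $x,y$ denote elements of $T_R^\pm$.

Let $N$ be the span of the vectors obtained from $(\mathbf 1,\mathbf 1)$ by negative modes. It is graded and invariant under the $\tau_e$. We prove by induction on $d$ the statement

$(\mathrm H_d)$: *every mode $x_n$ maps $N[i]$ into $N$ for all $i\le d$.*

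Since $N[0]=\mathbb C(\mathbf 1,\mathbf 1)$, taking adjoints shows that under $(\mathrm H_d)$ the Hermitian forms of $C$ and $\tilde C$ agree on $N[i]$ for $i\le d$. The case $d=0$ is clear. Assume the statement for all degrees less than $d$.

*Step 1: positive modes.* Consider $x_ky_{-n}w$ with $k,n>0$ and $w\in N[d-n]$. By (5.2), reordering as in (A) produces reversed products of middle degree at most $d-n-k+\epsilon$. This is less than $d$ unless $k=n=\frac13$. Apart from that case, $x_ky_{-n}w\in N$.

In the exceptional case, $w\in N[d-\frac13]$ has integral degree and $x,y$ have opposite signs. By (C) with $i=d$ and $i'=d-1$,
$$x_{1/3}\,y_{-1/3}\,w\equiv(x_{-2/3}y)_0\,w\pmod N.\tag{5.3}$$
Since $C[\frac13]=C[1]=0$, this case first matters for $d=\frac73$. We settle it in Steps 3 and 4.

*Step 2: zero-modes.* Suppose that all positive modes map $N[d]$ into $N$. We show that the zero-modes do so too. By linearity and symmetry it suffices to treat $r_0$, for a root $r=r_e$ of $R$, on the part of $N[d]$ in $C_1\oplus\tilde C_1$.

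Write $w=w_0+w_1$. Here $w_1$ lies in the span of the vectors $r_{-n}w'$ and $\bar r_{-n}w'$, with $n>0$ and $w'\in N$, and $w_0\in N$ is orthogonal to that span. A positive mode of $r$ or $\bar r$ maps $w_0$ into $N\cap N^\perp=0$. So $r_0w_0=\kappa\tau_ew_0\in N$ by Lemma 5.3.

In $r_0\bar r_{-n}w'$ we have $n\ge1$, and (A) lowers the middle degree. It also does so in $r_0r_{-n}w'$, unless $n=\frac13$. In that last case the two leading terms of (5.1) are both $r_0r_{-1/3}$, with the same sign, and all other products have smaller middle degree. Hence $r_0w_1\in N$.

Steps 1 and 2 already prove $(\mathrm H_2)$.

*Step 3: $N[\frac73]$ is spanned by the vectors $x_{-1}y$.* First, $(v_e)_0$ preserves $N[2]$. To see this, decompose $w=w_0+w_1$ as in Step 2. Use Lemma 5.3(1) on $w_0$. On $w_1$, use the relation $[(v_e)_0,r_{-n}]=nr_{-n}$, its conjugate, and Lemma 3.1. By (5.3), it follows that $\bar r_{1/3}r_{-1/3}$ and $r_{1/3}\bar r_{-1/3}$ preserve $N[2]$.

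Besides the $x_{-1}y$, the space $N[\frac73]$ is spanned by vectors $Z=x_{-7/3}(\mathbf 1,\mathbf 1)$ and $Z=s_{-1/3}w$. Here $s$ is a root or the conjugate of a root, and $w\in N[2]$. Since $R$ is quadratic, some combination $Z'$ of the $x_{-1}y$ has the same first component as $Z$.

Compute $(Z,Z)$, $(Z,Z')$ and $(Z',Z')$ by moving one negative mode to the other side. By Step 1 and the preceding paragraph, each becomes an inner product of vectors of $N$ of degree at most two. So each has the same value in both components. Hence the second component of $Z-Z'$ also has norm zero, and $Z=Z'$.

*Step 4: the exceptional case.* Let $d\geq\frac73$ and $M=x_{-2/3}y$. We show by induction on $i<d$ that $M_0$ preserves $N[i]$. It kills $(\mathbf 1,\mathbf 1)$.

For $s\in T_R^\pm$, formula (C) expresses $M_0s$ and $M_{-1}s$ by products of middle degree at most two. So they lie in $N[\frac43]$ and $N[\frac73]$. For $w\in N[i-n]$ with $n>0$,
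$$M_0\,s_{-n}w=s_{-n}M_0w+(M_0s)_{-n}w+(M_{-1}s)_{-n}w .$$
The first two terms lie in $N$. By Step 3 and (B), the third is obtained from $w$ by single modes and products of middle degree at most $i<d$. So it lies in $N$ as well. With (5.3), this completes the induction on $d$.

Thus $N$ is invariant under all modes, and the two Hermitian forms agree on it. The vertex subalgebra of $V\oplus\tilde V$ generated by the diagonal copies of $P$ and $T_R^\pm$ lies in $\bigoplus P_j\otimes N_j$. Both projections are therefore injective on it, so it is the graph of an isomorphism. By (3.1) and (3.2), this isomorphism extends $R\to\tilde R$. ∎

## 6 The Fischer vertex operator algebras

### 6.1 The algebras $X^{[n]}$

Let $x^1,\dots,x^n\in I_{a,b}$ be pairwise of type 2A, and put $X^{[n]}=\langle a,b,x^1,\dots,x^n\rangle$. In [LY, Section A.3] a model $Y^{[n]}$ is built inside the commutant $\mathcal U_n=\mathrm{Com}_{V_L}\langle\eta^1,\eta^2,\Omega^{n+5}\rangle$ in a lattice VOA. We use the following facts.

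- $Y^{[0]}=\mathcal U_0$ is the 3A-algebra [SY].
- $Y^{[n]}$ contains $Y^{[n-1]}\otimes L(c_{n+4},0)$ as a full subVOA.
- $\mathcal U_{n-1}$ and $L(c_{n+4},0)$ are each other's commutants in $\mathcal U_n$.
- The $L(c_{n+4},0)$-modules in $\mathcal U_n$ have highest weights $h_{i,1}$ with $i$ odd.

The last two follow from the decomposition (A.19) of [LY]. It also gives the decomposition of the 6A-algebra:
$$\mathcal U_1=U(0)\otimes L(\tfrac{25}{28},0)\ \oplus\ U(\tfrac57)\otimes L(\tfrac{25}{28},\tfrac97)\ \oplus\ U(\tfrac17)\otimes L(\tfrac{25}{28},\tfrac{34}7).\tag{6.1}$$

**Theorem 6.1.** *In every VOA, $X^{[n]}\cong\mathcal U_n$ and $\mathrm{Com}_{X^{[n]}}X^{[n-1]}=L(c_{n+4},0)$. Thus Conjecture A.14 of [LY] holds.*

**Proof:** We first show by induction that $Y^{[n]}=\mathcal U_n$ (compare [GZ]). Apply Theorem 2.2 to both algebras, as extensions of $\mathcal U_{n-1}\otimes L(c_{n+4},0)$. By [LY, (4.21)], the weight $h_{3,1}=(n+8)/(n+6)$ occurs in $Y^{[n]}$. By fusion, all $h_{i,1}$ with $i$ odd occur. Their multiplicity spaces in $\mathcal U_n$ are irreducible, so the two algebras are equal.

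By (3.4) and Theorem 5.5, it remains to show that $R=\{a,a\circ x^1,\dots,a\circ x^n\}$ is quadratic in $Y^{[n]}$ for $n\ge1$.

For distinct $e,f\in R$, the subalgebra $\langle P,e,f\rangle$ is conjugate to $\mathcal U_1$ under $\sigma$-involutions. By (6.1), its part in $C_1[\frac73]$ has dimension $1+2=3$, and likewise for $C_{-1}$. By Lemma 5.2 these parts are spanned by vectors $x_{-1}y$.

The space $C^R[2]$ lies in the span of the $v_e$ and the $e\circ f$. So every spanning vector of $C^R[\frac73]$ lies in one of the subalgebras $\langle P,e,f\rangle$, except for $(r_g)_{-1/3}(e\circ f)$ and its conjugate, with $e,f,g$ distinct. But $e\circ f$ commutes with $P$ and with $g$, by (D1) and (D2). Since $(r_g)_{-1/3}\mathbf 1=0$, these vectors vanish. ∎

### 6.2 The moonshine VOA

In $V^\natural$, put $\xi=\tau_a\tau_b$ and $W^\natural=(V^\natural)'$. We recall the following from [HLY, SY]. The element $\xi$ has class 3A, with normalizer $3.\mathrm{Fi}_{24}$. Its two non-trivial eigenspaces are sums of copies of $L(\frac45,\frac23)$ and $L(\frac45,\frac1{15})$. One has $\dim T^+=783$ and $C_0=V\!F^\natural_{24}$. As a $\mathrm{Fi}_{24}$-module, $C_0[2]$ is the sum of irreducibles of dimensions $1$ and $57477$.

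**Lemma 6.2.** *In $V^\natural$ one has $\dim C_{\pm1}[\frac73]=306936=\binom{784}2$.*

**Proof:** The vector $u'=u-\omega/30$ is primary of weight two. Its one-point function is a cusp form of weight two and level one, so it vanishes.

By [DLM], $f=\operatorname{tr}o(u')\xi q^{L(0)-1}$ is a modular form of weight two for $\Gamma_0(3)$, holomorphic on the upper half-plane. It vanishes at $\infty$. Like the McKay–Thompson series $q^{-1}+783q+8672q^2+\cdots$ of $\xi$, it has at most a simple pole at $0$. So $f\,d\tau$ is a differential on $X_0(3)\cong\mathbb P^1$ whose only pole is at $0$, of order at most two. Hence $f$ is a multiple of
$$q\frac{d}{dq}\Bigl(\frac{\eta(3\tau)}{\eta(\tau)}\Bigr)^{12}=q+24q^2+\cdots.$$

The two non-trivial eigenspaces of $\xi$ are exchanged by $\tau_a$. So on either of them, the trace of $o(u')$ in weight three is 24 times its trace in weight two.

Such an eigenspace has dimension $65367$ in weight two and $7161696$ in weight three. The trace in weight two is $\frac35\cdot783$. Put $\delta=\dim C_1[\frac73]$. Each vector of weight two has one $\langle u\rangle$-descendant in weight three. Therefore
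$$7161696\Bigl(\frac1{15}-\frac1{10}\Bigr)+65367+\frac35(783+\delta)=24\cdot\frac35\cdot783,$$
which gives $\delta=306936$. ∎

Let $W_0\subset V^\natural$ be the subalgebra generated by $P$ and $T^\pm$. It contains $E_u$, and hence $I_{a,b}$. It contains all the $v_e$, and hence $C_0[2]$ by irreducibility. In particular it is full.

**Lemma 6.3.** *If a VOA $V$ contains $W_0$ as a full subVOA, compatibly with the real forms, then $V'=W_0$. In particular $W_0=W^\natural$.*

**Proof:** Suppose not. The orthogonal complement of $W_0$ in $V'$ corresponds to a non-zero graded subspace of $C$. Let $K$ be its piece of lowest degree $d>0$. All positive modes of the roots of $W_0$ and their conjugates kill $K$.

Put $\omega'=\omega-u$, so that $(\omega'|\omega')=58/5$. Let $\mathsf E$ be the normalized trace on $K$. For $M,M'\in W_0\cap C_0[2]$, invariance under $\mathrm{Fi}_{24}$ gives
$$\mathsf E(M_0)=\tfrac{5d}{58}(M|\omega'),\qquad \mathsf E(M_0M_0')-\mathsf E(M_0)\mathsf E(M'_0)=\alpha\Bigl((M|M')-\tfrac5{58}(M|\omega')(M'|\omega')\Bigr)$$
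for some constant $\alpha$. In particular $(v_e)_0$ has mean $15d/406$.

If $d\in\frac13+\mathbb Z$, then $(v_e)_0=\frac1{21}$ on $K$ by Lemma 5.3. This gives $d=58/45$, which is impossible.

Let $d\in\mathbb Z$. Then $(v_e)_0$ has eigenvalues $0$ and $\frac17$, so its variance gives
$$5d\,(58-15d)=58\cdot391\,\alpha.\tag{6.2}$$

Take a 2A pair $e,f\in E_u\cap W_0$ and put $g=e\circ f\in C_0[2]$. By (C), the space $K$ consists of highest weight vectors for $g$. So $g_0$ has eigenvalues $0$, $\frac12$ and $\frac1{16}$. The last occurs exactly where $\tau_e\ne\tau_f$. By Lemma 5.3 and $(v_e|v_f)=\frac1{49}$, its relative multiplicity is
$$49\,\mathsf E\bigl((v_e-v_f)_0^2\bigr)=40\alpha .$$
Thus $\mathsf E(g_0)=5d/232$ and $\mathsf E(g_0^2)=\frac12\mathsf E(g_0)-\frac7{256}\cdot40\alpha$. The variance of $g_0$ now gives
$$5d\,(116-5d)=58\cdot1242\,\alpha.\tag{6.3}$$
Equations (6.2) and (6.3) force $d=8/5$, which is not an integer. ∎

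**Theorem 6.4.** *Let $V$ be a VOA of OZ-type with a compact real form, and let $a,b$ be a 3A pair of Ising vectors. Suppose that $I_{a,b}$ has a subspace of type $P\Omega_8^+(3){:}S_3$. This holds in particular if some component of $I_{a,b}$ has more than 3510 points. Then the following hold.*

1. *$I_{a,b}$ is the Fischer space of $\mathrm{Fi}_{23}$.*
2. *$W=\langle a,b,I_{a,b}\rangle$ is isomorphic to $W^\natural$. The commutants in $W$ of $\langle u\rangle$, of $\langle a,b\rangle$, and of $\langle a,b,x\rangle$ for $x\in I_{a,b}$, are $V\!F^\natural_{24}$, $V\!F^\natural_{23}$ and $V\!F^\natural_{22}$.*
3. *Either $W$ is its own double commutant in $V$, or $V\cong V^\natural\otimes\mathrm{Com}_VW$.*

*In particular $V$ has central charge at least 24. If equality holds, then $V\cong W^\natural$ or $V\cong V^\natural$.*

**Proof:** The statement about 3510 points follows from Corollary 4.6.

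Let $I$ be the given subspace, and let $I^\natural$ be a subspace of the same type in the set $I_{a,b}$ of $V^\natural$. Its diagram has 3240 points and valency 2888, and the eigenvalue 8 has multiplicity $3\cdot819$ [HS]. The Gram matrix $8-\Delta+J$ of the roots of $a\circ I^\natural$ therefore has rank $3240-2457=783$. So these roots span $T^+$.

By Lemmas 5.2 and 6.2, the split system $\{a\}\cup(a\circ I^\natural)$ is quadratic. Theorem 5.5 and Lemma 6.3 give $\langle a,b,I\rangle\cong W^\natural$, with the subalgebras $\langle a,b\rangle$ corresponding.

Hence $I$ lies in a subspace of $I_{a,b}$ of type $\mathrm{Fi}_{23}$. This subspace is a connected component by Corollary 4.6. A norm computation gives
$$r_a=\frac1{360}\sum_{x\in I}r_{a\circ x}.$$
A point $y$ in another component would then satisfy $(r_{a\circ y},r_a)=3240/360=9$. But this inner product is 1. So there is no other component, which proves (1) and (2).

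For (3), let $\widehat W$ be the double commutant of $W$, and suppose that $\widehat W\ne W$. By Lemma 6.3, $\widehat W'=W$. So $P$ and $V\!F^\natural_{24}$ are each other's commutants in $\widehat W$, and some $P$-module other than the $P_j$ occurs there.

The VOA $V\!F^\natural_{24}$ is an extension of $L(c_4,0)\otimes\cdots\otimes L(c_{27},0)$ [LY], so it is strongly rational. By Theorem 2.2, all six irreducible $P$-modules occur in $\widehat W$. Hence $\widehat W$ and $V^\natural$ have the same Frobenius–Perron dimension over $P\otimes V\!F^\natural_{24}$. Their module categories then have the same dimension, so $\widehat W$ is holomorphic.

Thus $\widehat W$ is a strongly rational holomorphic VOA of central charge 24 with zero weight one space. It contains two orthogonal Ising vectors. By [ALY, Theorem A.1], such a VOA is isomorphic to $V^\natural$. Finally, a holomorphic subVOA is a tensor factor, with its commutant as the other factor. ∎

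**Remark 6.5.** Suppose instead that $\Pi_u$ contains the space of $\mathrm{Fi}_{24}$, or just that of $\mathrm{Fi}_{23}$. By Lemma 3.3 there is a split system of type $\mathrm{Fi}_{23}$, and hence one of type $P\Omega_8^+(3){:}S_3$. In $V^\natural$ the roots of $a\circ I^\natural$ span $T^+$ without $r_a$. So Theorem 5.5 embeds $W^\natural$ in $V$, and Theorem 6.4 applies to this copy. The construction of [HLY] is therefore rigid in the same sense.

## References

[ALY] T. Abe, C.H. Lam and H. Yamada, A remark on $\mathbb Z_p$-orbifold constructions of the Moonshine vertex operator algebra. arXiv:1705.09022.

[ATLAS] J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, *ATLAS of finite groups*. Clarendon Press, 1985.

[CH] H. Cuypers and J.I. Hall, The 3-transposition groups with trivial center. *J. Algebra* **178** (1995), 149–193.

[CKM] T. Creutzig, S. Kanade and R. McRae, Gluing vertex algebras. *Adv. Math.* **396** (2022).

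[DL] C. Dong and J. Lepowsky, *Generalized vertex algebras and relative vertex operators*. Birkhäuser, 1993.

[DLM] C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine. *Comm. Math. Phys.* **214** (2000), 1–56.

[Fi] B. Fischer, Finite groups generated by 3-transpositions. I. *Invent. Math.* **13** (1971), 232–246.

[FIM] C. Franchi, A.A. Ivanov and M. Mainardis, Standard Majorana representations of the symmetric groups. *J. Algebraic Combin.* **44** (2016).

[Ge] A. Gevorgyan, Towards the standard Majorana representations of 3-transposition groups. arXiv:2203.10801.

[GZ] Y. Gu and W. Zheng, Uniqueness of vertex operator algebras arising from GKO-construction. arXiv:2601.07840.

[HKL] Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras. *Comm. Math. Phys.* **337** (2015), 1143–1159.

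[HLY] G. Höhn, C.H. Lam and H. Yamauchi, McKay's $E_6$ observation on the largest Fischer group. *Comm. Math. Phys.* **310** (2012), 329–365.

[Hö] G. Höhn, The Conway–Parker algebra and the largest Fischer group. arXiv:2609.33331.

[HS] J.I. Hall and S. Shpectorov, The spectra of finite 3-transposition groups. *Arab. J. Math.* **10** (2021), 611–638.

[JLY] C. Jiang, C.H. Lam and H. Yamauchi, Vertex operator algebras generated by Ising vectors of $\sigma$-type. arXiv:1803.01385.

[Lin] X. Lin, Mirror extensions of rational vertex operator algebras. arXiv:1411.6742.

[LY] C.H. Lam and H. Yamauchi, The Conway–Miyamoto correspondences for the Fischer 3-transposition groups. arXiv:1604.04989.

[LYY] C.H. Lam, H. Yamada and H. Yamauchi, McKay's observation and vertex operator algebras generated by two conformal vectors of central charge 1/2. *Internat. Math. Res. Papers* **3** (2005), 117–181.

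[Ma] A. Matsuo, 3-transposition groups of symplectic type and vertex operator algebras. *J. Math. Soc. Japan* **57** (2005), 639–649.

[Mi] M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras. *J. Algebra* **179** (1996).

[No] S.P. Norton, On the group $\mathrm{Fi}_{24}$. *Geom. Dedicata* **25** (1988), 483–501.

[S] S. Sakuma, 6-transposition property of $\tau$-involutions of vertex operator algebras. *Internat. Math. Res. Notices* (2007), rnm030.

[ST] G.C. Shephard and J.A. Todd, Finite unitary reflection groups. *Canad. J. Math.* **6** (1954), 274–304.

[SY] S. Sakuma and H. Yamauchi, Vertex operator algebra with two Miyamoto involutions generating $S_3$. *J. Algebra* **267** (2003), 272–297.

[U] Uniqueness of the moonshine vertex operator algebra. Preprint, arXiv:2612.27814.

[ZF] A.B. Zamolodchikov and V.A. Fateev, Representations of the algebra of "parafermion currents" of spin 4/3 in two-dimensional conformal field theory. *Theoret. and Math. Phys.* **71** (1987), 451–462.
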